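\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exs}{Examples}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\de}{\delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Av}{Av}

\title{Schmidt ranks of ground states of generic unfrustrated spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider chains of $d$-dimensional spins in which neighbours interact
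through generic projectors of rank $r$. Movassagh, Farhi, Goldstone, Nagaj,
Osborne and Shor conjectured that for $d\le r\le d^2/4$ all ground states are
highly entangled. We prove that the least Schmidt rank of a ground state
across a cut at distance $\ell$ from the boundary lies between
$(cr/d)^{\ell-1}$ and $d(6r/d)^{\ell}$, where $c>0$ is an absolute constant.
Hence, for the Schmidt rank, the conjecture holds as soon as $r/d$ exceeds an
absolute constant. We also prove that it fails for large $d$ when
$r\le(\sqrt2-\varepsilon)d$. The lower bound rests on a construction of $O(d)$
points at which the average rank of a linear matrix in $d$ variables, of any
size, is comparable to its noncommutative rank.
\end{abstract}

\maketitle

\centerline{\sc Introduction}

\bigskip

Let $V=\C^d$. A chain of $n$ spins with interactions of rank $r$ is given by
$r$-dimensional subspaces $R_1,\dots,R_{n-1}\subset V\otimes V$. Its
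Hamiltonian is the sum of the orthogonal projectors onto the subspaces
$$V^{\otimes(i-1)}\otimes R_i\otimes V^{\otimes(n-i-1)}\subset V^{\otimes n}.$$
Thus, a state of zero energy can be viewed as a nonzero linear functional
$\psi$ on $V^{\otimes n}$ vanishing on all these subspaces. We call such a
functional a {\it ground state}. Its {\it Schmidt rank} $\chi_i(\psi)$ is its
rank as a bilinear form on $V^{\otimes i}\times V^{\otimes(n-i)}$. The numbers
$\chi_i(\psi)$ are the sizes of the matrices needed to write $\psi$ as a matrix
product state.

Movassagh, Farhi, Goldstone, Nagaj, Osborne and Shor \cite{MFGNOS} showed that
for $r\le d^2/4$ ground states exist for all $n$, and that for $r<d$ one can
find a ground state with all $\chi_i$ equal to $1$. On the basis of numerical
experiments they conjectured that in the range
$$d\le r\le d^2/4$$
a generic chain has only highly entangled ground states (see also the
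formulation in \cite{BCMNS}). Highly entangled ground states are known for
several specially designed Hamiltonians (see \cite{GH}, \cite{I}, \cite{BCMNS},
\cite{MS}). For generic chains in the above range we do not know of any earlier
lower bound in the literature that grows with $n$. Counting parameters does not
give one: a chain depends on $O(n)$ parameters, while a matrix product state of
size $\chi$ has to satisfy about $nr\chi^2$ equations, so these equations are
far from generic.

In this paper we determine the growth rate of the least Schmidt rank up to an
absolute constant. Set $\ell=\min(i,n-i)$. We prove that for a generic chain
with $d\le r\le d^2/4$ one has
$$(cr/d)^{\ell-1}\ \le\ \min_{\psi}\chi_i(\psi)\ \le\ d\,(6r/d)^{\ell},$$
where $c>0$ does not depend on $d$, $r$ or $n$ (Theorems \ref{lowerthm} and
\ref{upperthm}). The same holds for a generic translation invariant chain. So
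for $r>d/c$ every ground state has exponentially large Schmidt rank across
every cut. On the other hand, the threshold $r=d$ proposed in \cite{MFGNOS} is
not correct. For $\rho<\sqrt2$, large $d$ and $r\le\rho d$, every chain has a
ground state whose Schmidt ranks are bounded independently of $n$. This already
happens for $d=r=9$.

The conjecture in \cite{MFGNOS} does not fix a measure of entanglement. Our
counterexamples apply equally to the entanglement entropy, since it is at most
$\log\chi_i$. Our lower bound concerns the exact Schmidt rank, and we make no
claim about entropy or approximation.

By semicontinuity (used in a similar way in \cite{LMSS} and \cite{MFGNOS}), it
is enough to prove the lower bound for one chain. We look for a subspace $R$
with the following property: once the matrices of a ground state stop growing,
they have to shrink exponentially. The difficulty is to achieve this for
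matrices of all sizes with only $O(d)$ relations.

In section \ref{codesec} we construct vectors $v_1,\dots,v_M\in V$ with
$M=O(d)$, such that for every linear family of matrices $a(v)$ the average rank
of $a(v_j)$ is at least a fixed fraction of the noncommutative rank of $a$. For
$1\times1$ matrices this says that the $v_j$ define a good linear code, and we
follow the plan of Sipser and Spielman \cite{SS}, who obtain such codes from
graphs that expand by more than half of their degree. We need expansion for
configurations of subspaces instead of subsets. Our graphs are modelled on the
lossless expanders of \cite{CRVW}, \cite{G} and \cite{CRT}, and the use of one
seed on two levels goes back to the treatment of block sources in \cite{NZ}.
The use of balanced metrics to bound ranks is in the spirit of \cite{F} and
\cite{DGOS}.

In section \ref{chainsec} we take $R$ to be spanned by the tensors
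$v_j\otimes v_l$, where $(j,l)$ runs over the edges of a Ramanujan graph, and
deduce the lower bound. It implies a volume law for the Schmidt rank on
lattices of any dimension. Then we construct ground states of small rank.

Our constant $c$ is extremely small, so the lower bound has content only for
very large $d$. The behaviour for $\sqrt2\,d\le r\le d/c$ remains open.

\medskip
\noindent
{\it Convention}. Vector spaces are complex and finite-dimensional. We write
$[h]=\{1,\dots,h\}$, and $\Av$ denotes the average over a finite set. For an
operator $T$ on a Hermitian space, $\|T\|$ is the Hilbert--Schmidt norm. If $T$
is Hermitian then $T_+$ is its positive part. Scalars are identified with
scalar operators.

\section{Preliminaries on Kronecker modules and configurations of subspaces}

\subsection{Kronecker modules}

A {\it Kronecker module} from $X$ to $Y$ is a linear map $a:V\to\Hom(X,Y)$. For
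a subspace $X'\subset X$ we set $aX'=\sum_{v\in V}a(v)X'$. The {\it
noncommutative rank} of $a$ (see \cite{FR}) is
$$\ncrk(a)=\min_{X'\subset X}(\codim X'+\dim aX').$$
For $\mu>0$ we consider two classes of Kronecker modules:
\begin{align*}
a\in\TT_\mu&\iff\codim aX'\le\mu\codim X'\ \text{ for all }X'\subset X,\\
a\in\FF_\mu&\iff\dim aX'\ge\mu\dim X'\ \text{ for all }X'\subset X.
\end{align*}
In particular, $\dim Y\le\mu\dim X$ in the first case and $\dim Y\ge\mu\dim X$
in the second.

\begin{lem}\label{torlem}
(i) The class $\TT_\mu$ is preserved by passing to a quotient of $Y$. The class
$\FF_\mu$ is preserved by restricting to a subspace of $X$.

\noindent
(ii) For every $a$ and $\mu$ there is a subspace $X^0\subset X$ such that the
induced module from $X^0$ to $aX^0$ is in $\TT_\mu$, and the induced module
from $X/X^0$ to $Y/aX^0$ is in $\FF_\mu$.

\noindent
(iii) If $a\in\TT_\mu$ with $\mu\ge1$ then $\ncrk(a)\ge\mu^{-1}\dim Y$. If
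$a\in\FF_\nu$ with $\nu\le1$ then $\ncrk(a)\ge\nu\dim X$.
\end{lem}

\begin{proof}
Part (i) is clear. In (ii) choose $X^0$ maximizing $\mu\dim X^0-\dim aX^0$.
Comparison with $X'\subset X^0$ gives the first assertion, and comparison with
$X'\supset X^0$ gives the second. In (iii), the number $\codim X'+\dim aX'$ is
at least $\mu^{-1}(\codim aX'+\dim aX')$ in the first case and at least
$\nu(\codim X'+\dim X')$ in the second.
\end{proof}

Let $a$ be a Kronecker module from $X$ to $Y$ and $b$ a Kronecker module from
$Y$ to $Z$. We say that $(a,b)$ {\it satisfies} a subspace $R\subset V\otimes
V$ if the linear map $v\otimes v'\mapsto b(v')a(v)$ vanishes on $R$.

\subsection{Balanced metrics}\label{balsec}

A {\it configuration} in a nonzero space $Y$ is a finite family of subspaces
$U_j\subset Y$ with positive rational weights $\theta_j$ (equal to $1$ unless
specified). Its {\it slope} is $\sum_j\theta_j\dim U_j/\dim Y$. A subquotient
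$Y''/Y'$ carries the induced configuration, formed by the images of $U_j\cap
Y''$. The numerator and the denominator of the slope are additive in short
exact sequences. A configuration is {\it stable} if every proper nonzero
subspace has smaller slope.

A subspace of least dimension among the nonzero subspaces of maximal slope is
stable. Similarly, there is a stable quotient of minimal slope. Iterating the
first construction, we get a filtration of $Y$ whose successive quotients are
stable and have non-increasing slopes. The following fact is well known.

\begin{prop}\label{balprop}
For a stable configuration of slope $\mu$ there is a Hermitian metric on $Y$
such that $\sum_j\theta_jP_j=\mu$, where $P_j$ is the orthogonal projector onto
$U_j$.
\end{prop}

\begin{proof}
The inclusions $\phi_j:U_j\to Y$ form a representation of a star-shaped quiver.
It is stable in the sense of King for the weight equal to $\mu$ at $Y$ and to
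$-\theta_j$ at $U_j$. By \cite{K}, Prop.~6.5, there are metrics on $Y$ and on
all $U_j$ that solve the moment map equations $\phi_j^*\phi_j=\theta_j$,
$\sum_j\phi_j\phi_j^*=\mu$. The first equation gives
$\phi_j\phi_j^*=\theta_jP_j$.
\end{proof}

\subsection{Ramanujan coverings}\label{ramsec}

Let $k,D\ge3$ and let $h$ be a power of $2$. Marcus, Spielman and Srivastava
(\cite{MSS}, Theorem 5.6 and its proof) showed that the complete bipartite
graph $K_{D,k}$ has an $h$-fold covering whose nontrivial eigenvalues are at
most $\sqrt{k-1}+\sqrt{D-1}$ in absolute value. Such a covering amounts to a
set $J$ with $Dh$ elements and maps
$$p_1,\dots,p_k:J\to[h]$$
with all fibres of size $D$. The vertex $j\in J$ is joined to the vertices
$(i,p_i(j))$ of $[k]\times[h]$. We call these data a {\it Ramanujan covering of
type} $(k,D,h)$.

The incidence matrix between $J$ and $[k]\times[h]$ has singular value
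$\sqrt{kD}$ on constant functions, and it has norm at most
$\lambda=\sqrt k+\sqrt D$ on their orthogonal complement. Therefore, for
vectors $\xi_j$ and $\eta_{iu}$ in a Euclidean space one has
\begin{align}
\sum_{i,u}\Bigl\|\sum_{p_i(j)=u}\xi_j\Bigr\|^2
&\le\lambda^2\sum_j\|\xi_j\|^2+\frac kh\Bigl\|\sum_j\xi_j\Bigr\|^2,
\label{mix1}\\
\sum_j\Bigl\|\sum_i\eta_{i,p_i(j)}\Bigr\|^2
&\le\lambda^2\sum_{i,u}\|\eta_{iu}\|^2+\frac Dh\Bigl\|\sum_{i,u}\eta_{iu}\Bigr\|^2,
\label{mix2}\\
\sum_{j,i}\langle\xi_j,\eta_{i,p_i(j)}\rangle
&\ge\frac1h\Bigl\langle\sum_j\xi_j,\sum_{i,u}\eta_{iu}\Bigr\rangle
-\lambda\Bigl(\sum_j\|\xi_j\|^2\sum_{i,u}\|\eta_{iu}\|^2\Bigr)^{1/2}.
\label{mix3}
\end{align}
We will apply these inequalities in spaces of Hermitian operators.

\section{Expansion of subspaces and the noncommutative rank}\label{codesec}

From now on $\de=2^{-176}$.

\subsection{Partitions with nearly independent blocks}

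Let us call a configuration $(U_j)_{j\in J}$ in $Y$ {\it $m$-sparse} if
$$\sum_j\dim(U_j\cap Z)\le m\dim Z$$
for every subspace $Z\subset Y$. For $S\subset J$ we set $U_S=\sum_{j\in S}U_j$.

\begin{thm}\label{partthm}
Let $M\ge2^{114}$ be a power of $2$. There is a nonempty family $(\Pi_\omega)$
of partitions of a set $J$ with $M$ elements, having at most $M/2$ blocks in
total, such that every $\de M$-sparse configuration $(U_j)_{j\in J}$ satisfies
$$\Av_\omega\sum_{S\in\Pi_\omega}\dim U_S\ \ge\ \frac58\sum_{j\in J}\dim U_j.$$
\end{thm}

The essential points are that $5/8>1/2$ and that the partitions do not depend
on $\dim Y$. To construct them, set
$$k=2^5,\quad K=2^{40},\quad L=2^{48},\quad D=2^{60},\quad h=M/D,\quad
h'=2^{-54}h.$$
Let $\F$ be the field with $D$ elements, and let $\pi:\F\to G$ be an additive
surjection onto a group with $L$ elements. Choose Ramanujan coverings
$$p_i:J\to[h]\quad(i\in[k]),\qquad p'_t:[h]\to[h']\quad(t\in\F)$$
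of types $(k,D,h)$ and $(D,D/64,h')$, respectively. For each $i$ choose a map
$x_i:J\to\F$ that is bijective on every fibre of $p_i$. For
$(i,t)\in[k]\times\F$ let $\Pi_{it}$ be the partition of $J$ into the nonempty
fibres of the map
\begin{equation}\label{hash}
J\to[h']\times G,\qquad j\mapsto\bigl(p'_t(p_i(j)),\ \pi(t\,x_i(j))\bigr).
\end{equation}
The total number of blocks is at most $kDh'L=2^{59}h=M/2$.

In the next three lemmas $Y$ is a Hermitian space, and we assume that the
orthogonal projectors $P_j$ onto $U_j$ satisfy
\begin{equation}\label{sparse}
\sum_jP_j\le\de M.
\end{equation}
Put $N=\sum_j\dim U_j$. For $u\in[h]$ and $g\in G$ we define
$$Q_{iu}=\sum_{p_i(j)=u}P_j,\qquad
Q_{iu}^{tg}=\sum_{\substack{p_i(j)=u\\ \pi(tx_i(j))=g}}P_j,\qquad
E_{iu}^t=\sum_{g\in G}(Q_{iu}^{tg}-1)_+.$$
Let $H_{iu}$ be the spectral projector of $Q_{iu}$ corresponding to the
eigenvalues greater than $K$.

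\begin{lem}\label{heavylem}
One has $\sum_{i,u}\tr(H_{iu}Q_{iu})\le2N$.
\end{lem}

\begin{proof}
Set $H=\sum_{i,u}H_{iu}$. Since $H_{iu}\le Q_{iu}/K$, we have $H\le k\de M/K$
and $\tr H\le kN/K=2^{-35}N$. Set $T_j=\sum_iH_{i,p_i(j)}$ and
$$\sigma_j=\sum_{i\ne i'}\tr\bigl(H_{i,p_i(j)}H_{i',p_{i'}(j)}\bigr).$$
Applying (\ref{mix2}) to $\eta_{iu}=H_{iu}$ we get
$$\sum_j\sigma_j=\sum_j\|T_j\|^2-D\tr H
\le\Bigl(k+2\sqrt{kD}+\frac{k\de D^2}{K}\Bigr)\tr H\le2^{34}\tr H\le N.$$
Let $\Phi$ be the summation map from the external orthogonal sum
$\bigoplus_i\im H_{i,p_i(j)}$ to $Y$. Then $\Phi\Phi^*=T_j$ and
$\|\Phi^*\Phi-1\|^2=\sigma_j$. The operators $\Phi\Phi^*$ and $\Phi^*\Phi$ have
the same nonzero eigenvalues, so $\|(T_j-1)_+\|^2\le\sigma_j$. Using
$T_j\le1+(T_j-1)_+$ and the Cauchy--Schwarz inequality, we obtain
$$\sum_{i,u}\tr(H_{iu}Q_{iu})=\sum_j\tr(P_jT_j)
\le N+\Bigl(N\sum_j\sigma_j\Bigr)^{1/2}\le2N.$$
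\end{proof}

\begin{lem}\label{hashlem}
One has $\Av_{i,t}\sum_u\tr E_{iu}^t\le N/8$.
\end{lem}

\begin{proof}
Fix $i$ and $u$. Let $W$ be the external orthogonal sum of the $U_j$ with
$p_i(j)=u$, and let $\Phi:W\to Y$ be the summation map. Then
$\Phi\Phi^*=Q_{iu}$ and $\dim W=\tr Q_{iu}$. Write
$$\Gamma=\Phi^*\Phi=A+B,\qquad A=\Phi^*(1-H_{iu})\Phi,\qquad
B=\Phi^*H_{iu}\Phi.$$
We view operators on $W$ as block matrices indexed by pairs $(j,j')$. For such
an operator $T$ let $T^\circ$ be its block diagonal part. Let $T^{(t)}$ be
obtained from $T$ by keeping only the blocks with
$\pi(tx_i(j))=\pi(tx_i(j'))$. Both operations preserve positivity and traces.

We have $\Gamma^\circ=1$. The nonzero eigenvalues of $\Gamma^{(t)}$ are those
of all the operators $Q_{iu}^{tg}$, $g\in G$, taken together. Hence,
$\tr E_{iu}^t=\tr(\Gamma^{(t)}-1)_+$. Now
$$\Gamma^{(t)}-1\le(A^{(t)}-A^\circ)+B^{(t)},$$
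and $\tr T_+$ is the maximum of $\tr(PT)$ over orthogonal projectors $P$.
Therefore,
$$\tr E_{iu}^t\le(\dim W)^{1/2}\,\|A^{(t)}-A^\circ\|+\tr B.$$
For $j\ne j'$ the block $(j,j')$ is kept for a fraction $1/L$ of all $t\in\F$,
because $x_i(j)\ne x_i(j')$. Thus,
$$\Av_t\|A^{(t)}-A^\circ\|^2\le\frac{\|A\|^2}{L}
=\frac{\tr\bigl((1-H_{iu})Q_{iu}^2\bigr)}{L}\le\frac KL\tr Q_{iu}.$$
Since $K/L=1/256$, we get
$$\Av_t\tr E_{iu}^t\le\frac1{16}\tr Q_{iu}+\tr(H_{iu}Q_{iu}).$$
Now sum over $u$ and average over $i$. By Lemma \ref{heavylem} the result is at
most $N/16+2N/k=N/8$.
\end{proof}

\begin{lem}\label{toplem}
For every $i\in[k]$ one has
$$\Av_t\Bigl(\sum_{S\in\Pi_{it}}\dim U_S+\sum_u\tr E_{iu}^t\Bigr)\ge\frac34N.$$
\end{lem}

\begin{proof}
For $t\in\F$ and $(w,g)\in[h']\times G$ let $P_{twg}$ be the orthogonal
projector onto $U_S$, where $S$ is the fibre of (\ref{hash}) over $(w,g)$. Set
$$F_{tw}=\sum_gP_{twg}+\sum_{p'_t(u)=w}E_{iu}^t.$$
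We have to show that $\Av_t\sum_w\tr F_{tw}\ge3N/4$.

Assume that $p'_t(u)=w$. The operator $Q_{iu}^{tg}-(Q_{iu}^{tg}-1)_+$ lies
between $0$ and $1$, and its image is contained in that of $P_{twg}$. Hence, it
is at most $P_{twg}$. Summing over $g$ we get $Q_{iu}\le F_{tw}$. Put
$\xi_u=Q_{iu}^{1/2}$. The square root is operator monotone, so $\xi_u\le
F_{tw}^{1/2}$. Setting $\Xi_{tw}=\sum_{p'_t(u)=w}\xi_u$, we obtain for every $t$
$$N=\sum_u\tr\xi_u^2\le\sum_w\tr\bigl(F_{tw}^{1/2}\,\Xi_{tw}\bigr).$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
N^2\le\Bigl(\Av_t\sum_w\tr F_{tw}\Bigr)\Bigl(\Av_t\sum_w\|\Xi_{tw}\|^2\Bigr).
\end{equation}

It remains to bound the second factor. By (\ref{sparse}) we have
$(\Av_u\xi_u)^2\le\Av_u\xi_u^2\le\de D$, so $\sum_u\xi_u\le2^{-58}h$. Since
$Q_{iu}$ is a sum of projectors, $\rk Q_{iu}\le\tr Q_{iu}$, and therefore
$$\tr\xi_u\le(\rk Q_{iu}\cdot\tr Q_{iu})^{1/2}\le\tr Q_{iu}.$$
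It follows that $\|\sum_u\xi_u\|^2\le2^{-58}hN=h'N/16$. Now (\ref{mix1}) for
the covering $(p'_t)$ gives
$$\Av_t\sum_w\|\Xi_{tw}\|^2\le\Bigl(1+\frac18\Bigr)^2N+\frac N{16}
=\frac{85}{64}N\le\frac43N.$$
Together with (\ref{cs}) this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partthm}]
Let $(U_j)$ be $\de M$-sparse. The filtration of $Y$ described in \ref{balsec}
has stable quotients of slopes at most $\de M$. Let us replace $Y$ and all $U_j$
by the associated graded spaces. This preserves $\dim U_j$. It does not
increase $\dim U_S$, since
$\sum_{j\in S}\operatorname{gr}U_j\subset\operatorname{gr}U_S$. The orthogonal
sum of the metrics given by Proposition \ref{balprop} satisfies (\ref{sparse}).
By Lemmas \ref{hashlem} and \ref{toplem},
$$\Av_{i,t}\sum_{S\in\Pi_{it}}\dim U_S\ge\frac34N-\frac18N=\frac58N.$$
\end{proof}

\subsection{Test vectors}

Let $M$ be the least power of $2$ such that $M\ge\max(2d,2^{114})$. Note that
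$M\le2^{114}d$.

\begin{thm}\label{testthm}
There exist vectors $v_1,\dots,v_M\in V$ such that every Kronecker module
$a:V\to\Hom(X,Y)$ satisfies
$$\Av_j\rk a(v_j)\ge\de\cdot\ncrk(a).$$
\end{thm}

\begin{proof}
Take the partitions of $J=[M]$ given by Theorem \ref{partthm}. The quotient of
$\C^J$ by the characteristic vectors of all the blocks has dimension at least
$M/2\ge d$. Choose a surjection from this quotient to $V$, and let $v_j$ be the
images of the basis vectors. Then the $v_j$ span $V$, and $\sum_{j\in S}v_j=0$
for every block $S$.

Given $a$, choose subspaces $X'\subset X$ and $Y'\subset Y$ minimizing
\begin{equation}\label{potential}
\de M(\codim X'+\dim Y')+\sum_j\rk A_j,
\end{equation}
where $A_j:X'\to Y/Y'$ is induced by $a(v_j)$. Let $U_j\subset Y/Y'$ be the
image of $A_j$, and let $W_j\subset(X')^*$ be the image of the transposed map.
If we replace $Y'$ by the preimage of a subspace $Z\subset Y/Y'$, then
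(\ref{potential}) changes by $\de M\dim Z-\sum_j\dim(U_j\cap Z)$. Hence,
$(U_j)$ is $\de M$-sparse. Replacing $X'$ by the annihilator of a subspace of
$(X')^*$, we see in the same way that $(W_j)$ is $\de M$-sparse.

For a block $S$ consider the maps
$$X'\to\bigoplus_{j\in S}U_j\to Y/Y',$$
where the first has components $A_j$ and the second is the summation. Their
ranks are $\dim W_S$ and $\dim U_S$, and their composition is
$\sum_{j\in S}A_j=0$. Therefore,
$$\dim U_S+\dim W_S\le\sum_{j\in S}\rk A_j.$$
Sum over the blocks of each partition and average over the partitions. By
Theorem \ref{partthm} we get $\frac54\sum_j\rk A_j\le\sum_j\rk A_j$. Thus, all
$A_j$ vanish, i.e., $aX'\subset Y'$. So the minimum of (\ref{potential}) is at
least $\de M\ncrk(a)$. On the other hand, it is at most the value at
$(X',Y')=(X,0)$, which is $\sum_j\rk a(v_j)$.
\end{proof}

\section{Ground states of generic chains}\label{chainsec}

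Let $\Gr$ be the Grassmannian of $r$-dimensional subspaces of $V\otimes V$, so
that chains of length $n$ are points of $\Gr^{n-1}$. We will use the following
semicontinuity property. Given upper bounds for some of the $\chi_i$, the
chains having a ground state that obeys these bounds form a Zariski closed set.
Indeed, this set is the projection of a closed subset of
$\Gr^{n-1}\times\mathbb P((V^{\otimes n})^*)$.

\subsection{The lower bound}

\begin{thm}\label{lowerthm}
Let $c=2^{-469}$ and $1\le r\le d^2$. There exists $R\in\Gr$ with the following
property. For every $n\ge2$ the point $(R,\dots,R)$ has a Zariski open
neighbourhood in $\Gr^{n-1}$ on which all ground states satisfy
$$\chi_i(\psi)\ge(cr/d)^{\min(i,n-i)-1},\qquad 0<i<n.$$
In particular, these inequalities hold with probability one if the $R_i$ are
independent uniformly distributed points of $\Gr$, and also if they are all
equal to one such point.
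\end{thm}

Set $q=cr/d$. For $q\le1$ there is nothing to prove, so we assume that $q>1$.
Let $s$ be the largest power of $2$ not exceeding $r/M$. Then
$s>2^{-115}r/d$, that is,
\begin{equation}\label{qs}
q<\de^2s/4.
\end{equation}
In particular, $s\ge4$. We also have $s\le d^2/M\le M$. Choose a Ramanujan
covering of type $(s,s,M/s)$, and identify both its vertex sets with $[M]$. It
has $sM\le r$ edges. Let $R$ be any $r$-dimensional subspace containing the
tensors $v_j\otimes v_l$ for all edges $(j,l)$, where $v_j$ are the vectors of
Theorem \ref{testthm}.

\begin{lem}\label{keylem}
Let $a$ be a Kronecker module from $X$ to $Y$ and $b$ a Kronecker module from
$Y$ to $Z$, such that $(a,b)$ satisfies $R$. Assume that $a\in\TT_\mu$ and
$b\in\FF_\nu$, where $(\mu,\nu)$ is either $(q,1)$ or $(1,q^{-1})$. Then $Y=0$.
\end{lem}

\begin{proof}
Assume that $Y\ne0$. Put $\alpha=\de/\mu$ and $\beta=\de\nu$. These numbers are
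rational, and $\alpha\beta>4/s$ by (\ref{qs}). Consider the configuration in
$Y$ formed by the subspaces $U_j=\im a(v_j)$ with weights $1/(\alpha M)$ and
$Z_l=\ker b(v_l)$ with weights $1/(\beta M)$. For every edge $(j,l)$ we have
$U_j\subset Z_l$. The same inclusions hold for the induced subspaces $U'_j$,
$Z'_l$ in any nonzero subquotient $Y'$. Set
$$x(Y')=\frac{\Av_j\dim U'_j}{\dim Y'},\qquad
y(Y')=\frac{\Av_l\codim Z'_l}{\dim Y'}.$$
The slope of $Y'$ is $x(Y')/\alpha-y(Y')/\beta+1/\beta$.

We claim that if $Y'$ is stable then
\begin{equation}\label{xy}
x(Y')\,y(Y')<\alpha\beta.
\end{equation}
Write $x=x(Y')$ and $y=y(Y')$. Choose the metric of Proposition \ref{balprop}.
Let $P_j$ be the projector onto $U'_j$, and let $Q_l$ be the projector onto the
orthogonal complement of $Z'_l$. Set $P=\Av_jP_j$ and $Q=\Av_lQ_l$, and let
$\tau$ be the trace divided by $\dim Y'$. Then $\tau(P)=x$, $\tau(Q)=y$, and
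$P/\alpha-Q/\beta$ is a scalar. Hence,
$$\tau(PQ)-xy=\frac\beta\alpha\bigl(\tau(P^2)-\tau(P)^2\bigr)\ge0.$$
On the other hand, $P_jQ_l=0$ for every edge $(j,l)$. So (\ref{mix3}) gives
$$0\ge sM\,\tau(PQ)-2\sqrt s\,M\sqrt{xy}.$$
Therefore, $xy\le4/s<\alpha\beta$, as claimed.

Now let $Y_1\subset Y$ be a stable subspace of maximal slope, and let $Y_2$ be
a stable quotient of minimal slope. Lemma \ref{torlem} and Theorem
\ref{testthm}, applied to the restriction of $b$ to $Y_1$, give
$y(Y_1)\ge\beta$. By (\ref{xy}) we get $x(Y_1)<\alpha$, so the slope of $Y_1$
is less than $1/\beta$. The same results, applied to the module from $X$ to
$Y_2$ induced by $a$, give $x(Y_2)\ge\alpha$. Hence, $y(Y_2)<\beta$, and the
slope of $Y_2$ is greater than $1/\beta$. This is a contradiction, since the
slope of $Y$ is at most that of $Y_1$ and at least that of $Y_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerthm}]
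By semicontinuity it suffices to consider a ground state $\psi$ of the chain
$(R,\dots,R)$. The last assertion will then follow, since a proper Zariski
closed subset of $\Gr^{n-1}$ or of $\Gr$ has measure zero.

For $0\le j\le n$ let $X_j$ be the quotient of $V^{\otimes j}$ by the space of
all $x$ such that $\psi(x\otimes V^{\otimes(n-j)})=0$. Then
$\dim X_j=\chi_j(\psi)$ and $\dim X_0=\dim X_n=1$. Tensoring on the right
defines Kronecker modules $a_j$ from $X_j$ to $X_{j+1}$. Every pair
$(a_{j-1},a_j)$ satisfies $R$, and $a_jX'\ne0$ for every nonzero subspace
$X'\subset X_j$.

Fix $i$, and let $Y_i\subset X_i$ be the subspace given by Lemma
\ref{torlem}(ii) for $a_i$ and $\mu=1$.

Assume first that $Y_i\ne0$. Define $Y_{j+1}=a_jY_j$ for $i\le j<n$. All these
spaces are nonzero. Let $b_j$ be the induced module from $Y_j$ to $Y_{j+1}$, so
that $b_i\in\TT_1$. Suppose that $b_{j-1}\in\TT_1$, where $i<j<n$. Let
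$Y'\subset Y_j$ be given by Lemma \ref{torlem}(ii) for $b_j$ and $\mu=q^{-1}$.
Applying Lemma \ref{keylem} to the induced modules between the spaces
$$Y_{j-1},\qquad Y_j/Y',\qquad Y_{j+1}/b_jY',$$
we get $Y'=Y_j$. Thus, $b_j\in\TT_{1/q}\subset\TT_1$. By induction this holds
for all $i<j<n$. Hence, $\dim Y_{j+1}\le q^{-1}\dim Y_j$ for these $j$, and
$$\chi_i(\psi)\ge\dim Y_i\ge\dim Y_{i+1}\ge q^{n-i-1}.$$

Now assume that $Y_i=0$, so that $a_i\in\FF_1$. Suppose that
$a_{j+1}\in\FF_1$, where $0\le j<i$. Let $X'\subset X_j$ be given by Lemma
\ref{torlem}(ii) for $a_j$ and $\mu=q$. Applying Lemma \ref{keylem} to the
spaces $X'$, $a_jX'$, $X_{j+2}$, we get $a_jX'=0$, hence $X'=0$. Thus,
$a_j\in\FF_q\subset\FF_1$. By descending induction this holds for all $j<i$,
and so $\chi_i(\psi)\ge q^i$.
\end{proof}

\begin{cor}
Place a spin $V$ at every point of the box $[2m]\times[m]^{g-1}\subset\mathbb
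Z^g$, and an independent uniformly random projector of rank $r$ on every edge.
With probability one, every state of zero energy has Schmidt rank at least
$(cr/d)^{m^g-1}$ between the two cubes of side $m$ forming the box.
\end{cor}

\begin{proof}
There is a Hamiltonian path that first runs through one cube, ending at a
corner adjacent to the other cube, and then runs through the other cube. A
state of zero energy is a ground state of the chain defined by this path.
\end{proof}

By the quantum Lov\'asz local lemma \cite{AKS}, states of zero energy exist in
this situation for $r\le d^2/(12g)$. The two cubes are joined by only $m^{g-1}$
edges. Hence, for $r>d/c$ an exact tensor network for such a state on the given
lattice needs bond dimension exponential in $m$.

\begin{rem}
Ground states of the chain $(R,\dots,R)$ are the nonzero functionals on the
component $A_n$ of the quadratic algebra $A=T(V)/(R)$. So Theorem
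\ref{lowerthm} implies that an infinite-dimensional graded quotient of the
right module $A$ has dimension at least $(cr/d)^{i-1}$ in every degree $i>0$.
Golod--Shafarevich algebras with no infinite-dimensional quotients of
polynomial growth were first constructed by Smoktunowicz \cite{Sm}.
\end{rem}

\subsection{Ground states of small rank}

\begin{thm}\label{upperthm}
(a) If $d\le r\le d^2/4$ then every chain has a ground state with
$$\chi_i(\psi)\le d\,(6r/d)^{\min(i,n-i)},\qquad0<i<n.$$

\noindent
(b) Assume that there are positive integers $k$ and $m$ such that
\begin{equation}\label{km}
\lceil r/2\rceil\,m\le(d-km)\,k,\qquad d-rk/m>\sqrt r.
\end{equation}
Then every chain, of any length, has a ground state with $\chi_i(\psi)\le dm$
for all $i$.

\noindent
(c) For every $0<\rho<\sqrt2$ there are $k$ and $m$ such that (\ref{km}) holds
for all sufficiently large $d$ and all $r\le\rho d$.
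\end{thm}

We will construct Kronecker modules $a_j$ from $X_j$ to $X_{j+1}$ such that
$(a_{j-1},a_j)$ satisfies $R_j$. Then for $x\in X_0$ and $\phi\in X_n^*$ the
functional
\begin{equation}\label{mps}
\psi(u_1\otimes\dots\otimes u_n)=\phi\bigl(a_{n-1}(u_n)\cdots a_0(u_1)x\bigr)
\end{equation}
is either zero or a ground state with $\chi_j(\psi)\le\dim X_j$. Slowly growing
sequences of modules were constructed in \cite{MFGNOS}. The next lemma shows
that a growing sequence can be joined to a decreasing one. The lemma after it
shows that for small $r/d$ a decreasing sequence can start to grow again.

\begin{lem}\label{gluelem}
Let $R_1,R_2,R_3\in\Gr$. Let $a_0$ be a Kronecker module from $X_0$ to $X_1$
and $a_3$ a Kronecker module from $X_3$ to $X_4$, where $X_1,X_3\ne0$. Assume
that
$$d-r\,\frac{\dim X_0}{\dim X_1}>\sqrt r,\qquad
d-r\,\frac{\dim X_4}{\dim X_3}>\sqrt r.$$
Then there exist a space $X_2$ of dimension at most $d\min(\dim X_1,\dim X_3)$
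and modules $a_1$ from $X_1$ to $X_2$ and $a_2$ from $X_2$ to $X_3$, such that
$(a_{j-1},a_j)$ satisfies $R_j$ for $j=1,2,3$, and $a_2a_1X_1\ne0$.
\end{lem}

\begin{proof}
Let $W$ be the cokernel of the map $X_0\otimes R_1\to X_1\otimes V$ induced by
$x\otimes v\otimes v'\mapsto a_0(v)x\otimes v'$. Let $W'\subset\Hom(V,X_3)$
consist of all $f$ such that the map $v\otimes v'\mapsto a_3(v')f(v)$ vanishes
on $R_3$. By assumption, $\dim W>\sqrt r\dim X_1$ and
$\dim W'>\sqrt r\dim X_3$.

Consider the linear maps $T:W\to W'$ for which
$x\otimes v\otimes v'\mapsto T(x\otimes v)(v')$ vanishes on $X_1\otimes R_2$.
This condition consists of $r\dim X_1\dim X_3<\dim W\dim W'$ linear equations,
so there is a solution $T\ne0$. It remains to set $X_2=\im T$,
$a_1(v)x=T(x\otimes v)$ and $a_2(v)f=f(v)$.
\end{proof}

\begin{lem}\label{necklem}
Assume that the first inequality in (\ref{km}) holds. Then there is a nonempty
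subset $O\subset\Gr$, open in the classical topology, such that every $R\in O$
is satisfied by a pair of surjective linear maps
$$a:V\to\Hom(\C^m,\C^k),\qquad b:V\to\Hom(\C^k,\C^m).$$
\end{lem}

\begin{proof}
For $f=(f_1,\dots,f_r)\in(V\otimes V)^r$ let $\Psi(f,a,b)\in\End(\C^m)^r$ be
the collection of the images of the $f_p$ under
$v\otimes v'\mapsto b(v')a(v)$. It is enough to find a zero of $\Psi$ at which
$a$ and $b$ are surjective and the differential of $\Psi$ with respect to
$(a,b)$ is surjective. Indeed, by the implicit function theorem all nearby $f$
then admit a surjective solution, and we can take for $O$ the set of spans of
the linearly independent $f$ among them.

Write $V=V_0\oplus V_1$, where $\dim V_1=km$, and let $e_1,\dots,e_{d-km}$ be a
basis of $V_0$. Let $a$ and $b$ vanish on $V_0$ and be isomorphisms on $V_1$.
Set
$$f_p=\sum_je_j\otimes y_{pj}\quad(p\le\lceil r/2\rceil),\qquad
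f_p=\sum_jy_{pj}\otimes e_j\quad(p>\lceil r/2\rceil),$$
where $y_{pj}\in V_1$. Then $\Psi(f,a,b)=0$. The differential sends
$(\dot a,\dot b)$ to the collection with the components
$$\sum_jb(y_{pj})\,\dot a(e_j)\quad(p\le\lceil r/2\rceil),\qquad
\sum_j\dot b(e_j)\,a(y_{pj})\quad(p>\lceil r/2\rceil).$$
The blocks $b(y_{pj})$ in the first group form an arbitrary matrix with
$\lceil r/2\rceil m$ rows and $(d-km)k$ columns. By (\ref{km}) we can choose it
to have independent rows. Similarly, we can choose the matrix formed by the
blocks $a(y_{pj})$ in the second group to have independent columns. Then the
differential is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upperthm}]
(a) Set $\mu=\lfloor2r/d\rfloor+1$, so that $2r/d<\mu\le3r/d$. If $\mu>d/2$
then $d<6r/d$. In this case any ground state will do, since
$\chi_i\le d^{\min(i,n-i)}$, and ground states exist by \cite{MFGNOS}.

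Assume that $\mu\le d/2$. Then $d\mu-r>d\mu/2\ge\mu^2$. Write $n=n_1+n_2+2$,
where $n_1,n_2\ge0$ and $|n_1-n_2|\le1$. Put $X_{-1}=0$ and $X_0=\C$. For
$0\le j<n_1$ let $X_{j+1}$ be a quotient of dimension $\mu^{j+1}$ of the
cokernel of
$$X_{j-1}\otimes R_j\to X_j\otimes V$$
(for $j=0$ this cokernel is $V$). Such a quotient exists, since
$d\mu^j-r\mu^{j-1}\ge\mu^{j+1}$. The resulting modules satisfy
$a_jX_j=X_{j+1}$.

Apply the same construction to the reversed chain and dualize. We get spaces
$X_{n-j}$ of dimension $\mu^j$ for $0\le j\le n_2$, and modules between them
that kill no nonzero subspace. We also put $X_{n+1}=0$ and choose $R_0$, $R_n$
arbitrarily. Since $d-r/\mu>d/2\ge\sqrt r$, Lemma \ref{gluelem} provides the
missing space $X_{n_1+1}$, of dimension at most $d\mu^{\min(n_1,n_2)}$. By
construction $a_{n-1}\cdots a_0X_0\ne0$, so (\ref{mps}) gives the required
ground state.

\noindent
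(b) The set $O^{n-1}$ is Zariski dense in $\Gr^{n-1}$. By semicontinuity we can
therefore assume that all $R_j$ belong to $O$. Let us extend them to a sequence
$(R_j)_{j\ge0}$ in $O$. For every $j\ge0$ divisible by $4$ set $X_j=\C^k$ and
$X_{j\pm1}=\C^m$, and let $(a_{j-1},a_j)$ be the pair given by Lemma
\ref{necklem} for $R_j$. By the second inequality in (\ref{km}), Lemma
\ref{gluelem} provides the spaces $X_{j+2}$, of dimension at most $dm$, and the
modules $a_{j+1}$ and $a_{j+2}$.

Let $X'\subset X_j$ be a nonzero subspace, where $j$ is divisible by $4$. The
linear maps $a_j$ and $a_{j+3}$ are surjective onto the corresponding spaces of
matrices. Hence, $a_jX'=X_{j+1}$, and $a_{j+3}$ takes the nonzero space
$a_{j+2}a_{j+1}X_{j+1}$ onto $X_{j+4}$. It follows that
$a_{n-1}\cdots a_0X_0\ne0$, so (\ref{mps}) is nonzero for suitable $x$ and
$\phi$. Finally, (\ref{km}) implies that $k<d$, so all $X_j$ have dimension at
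most $dm$.

\noindent
(c) Since $\rho^2<2$, we can choose $k$ and $m$ with $\rho<m/k<2/\rho$. Then
for large $d$ one has $(\rho d/2+1)m\le(d-km)k$ and
$d(1-\rho k/m)>\sqrt{\rho d}$.
\end{proof}

\begin{exs}
1. The inequalities (\ref{km}) hold for $d=r=24$, $k=2$, $m=3$.

\noindent
2. For $d=r\ge9$ there is a simpler construction. Given $R,R'\in\Gr$, let us
look for a nonzero $\xi\in V^*$ such that both spaces
$$\{\eta\in V^*:(\eta\otimes\xi)(R)=0\},\qquad
\{\eta\in V^*:(\xi\otimes\eta)(R')=0\}$$
have dimension at least $2$. Each condition says that a $d\times d$ matrix
depending linearly on $\xi$ has corank at least $2$. Together they define a
cone of codimension at most $8$, so $\xi$ exists. We obtain Kronecker modules
between spaces of dimensions $2,1,1,2$ that satisfy $R$ and $R'$. Since
$d/2>\sqrt d$, such pieces can be joined by Lemma \ref{gluelem}. Thus, every
chain with $d=r\ge9$ has a ground state that is a tensor product of states of
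at most four consecutive spins.
\end{exs}

\begin{thebibliography}{99}

\bibitem{AKS} A.~Ambainis, J.~Kempe, O.~Sattath, {\it A quantum Lov\'asz local
lemma}, J. ACM 59 (2012).

\bibitem{BCMNS} S.~Bravyi, L.~Caha, R.~Movassagh, D.~Nagaj, P.~W.~Shor, {\it
Criticality without frustration for quantum spin-$1$ chains}, Phys. Rev. Lett.
109 (2012), 207202.

\bibitem{CRVW} M.~Capalbo, O.~Reingold, S.~Vadhan, A.~Wigderson, {\it
Randomness conductors and constant-degree lossless expanders}, Proc. STOC 2002.

\bibitem{CRT} I.~Cohen, R.~Roth, A.~Ta-Shma, {\it HDX condensers}, Proc. FOCS
2023.

\bibitem{DGOS} Z.~Dvir, A.~Garg, R.~Oliveira, J.~Solymosi, {\it Rank bounds for
design matrices with block entries and geometric applications}, Discrete
Analysis (2018).

\bibitem{F} J.~Forster, {\it A linear lower bound on the unbounded error
probabilistic communication complexity}, J. Comput. System Sci. 65 (2002).

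\bibitem{FR} M.~Fortin, C.~Reutenauer, {\it Commutative/noncommutative rank of
linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin.
52 (2004).

\bibitem{G} L.~Golowich, {\it New explicit constant-degree lossless expanders},
Proc. SODA 2024.

\bibitem{GH} D.~Gottesman, M.~B.~Hastings, {\it Entanglement versus gap for
one-dimensional spin systems}, New J. Phys. 12 (2010).

\bibitem{I} S.~Irani, {\it Ground state entanglement in one-dimensional
translationally invariant quantum systems}, J. Math. Phys. 51 (2010).

\bibitem{K} A.~D.~King, {\it Moduli of representations of finite dimensional
algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{LMSS} C.~R.~Laumann, R.~Moessner, A.~Scardicchio, S.~L.~Sondhi, {\it
Phase transitions and random quantum satisfiability}, Quantum Inf. Comput. 10
(2010).

\bibitem{MSS} A.~W.~Marcus, D.~A.~Spielman, N.~Srivastava, {\it Interlacing
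families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. 182
(2015), 307--325.

\bibitem{MFGNOS} R.~Movassagh, E.~Farhi, J.~Goldstone, D.~Nagaj,
T.~J.~Osborne, P.~W.~Shor, {\it Unfrustrated qudit chains and their ground
states}, Phys. Rev. A 82 (2010), 012318; arXiv:1001.1006.

\bibitem{MS} R.~Movassagh, P.~W.~Shor, {\it Supercritical entanglement in local
systems: Counterexample to the area law for quantum matter}, Proc. Natl. Acad.
Sci. USA 113 (2016), 13278--13282.

\bibitem{NZ} N.~Nisan, D.~Zuckerman, {\it Randomness is linear in space},
J. Comput. System Sci. 52 (1996).

\bibitem{SS} M.~Sipser, D.~A.~Spielman, {\it Expander codes}, IEEE Trans.
Inform. Theory 42 (1996).

\bibitem{Sm} A.~Smoktunowicz, {\it GK-dimension of algebras with many generic
relations}, Glasgow Math. J. 51 (2009).

\end{thebibliography}

\end{document}
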